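\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbf C}
\newcommand{\HH}{\mathbf H^3}
\newcommand{\SL}{\operatorname{SL}(2,\mathbf C)}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tS}{\widetilde S}
\newcommand{\G}{\mathcal G}
\newcommand{\W}{\mathcal W}

\title{Sharp growth bounds for the twisted cohomology of hyperbolic three manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Menal-Ferrer and Porti showed that the cohomology of a hyperbolic three manifold with coefficients in the $(n-1)$-th symmetric power of the holonomy injects into that of the boundary. We prove that their theorem survives tensoring with any representation $\sigma$ of the fundamental group such that $\|\sigma(\gamma)\|=O(\|\gamma\|^{\max(n-3,0)})$. This exponent is optimal for every manifold of finite volume and every $n\geq2$. For virtually solvable $\sigma$ the threshold is $n-1$. We also treat nonholomorphic coefficients, and obtain an optimal zero-free annulus for twisted Alexander polynomials.
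\end{abstract}

Let $M=\Gamma\backslash\HH$ be a complete orientable hyperbolic three manifold, where $\Gamma\subset\SL$ is the image of a lift of the holonomy. We always suppose that $M$ is nonelementary and is the interior of a compact manifold $\overline M$. All representations act on finite dimensional complex vector spaces, and $E_\rho$ is the flat bundle with holonomy $\rho$.

Put $V_n=\operatorname{Sym}^{n-1}\C^2$. The irreducible representations of the real Lie group $\SL$ are the spaces $V_n\otimes\overline V_m$. We write $\rho_{n,m}$ for their restrictions to $\Gamma$, and $\rho_n=\rho_{n,1}$. The main theorem of Menal-Ferrer and Porti \cite{MP} says that for $n\geq2$ the bundle $E=E_{\rho_n}$ has the following property:
\begin{itemize}
\item[$(*)$] restriction maps $H^1(M;E)$ injectively onto a subspace of half the dimension of $H^1(\partial\overline M;E)$, and $H^2(M;E)$ isomorphically onto $H^2(\partial\overline M;E)$.
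\end{itemize}
The proof rests on the vanishing theorem of Matsushima--Murakami and Raghunathan \cite{MM,Rag}. That theorem covers $\rho_{n,m}$ whenever $n\neq m$ (see also \cite{Porti}), and it can fail when $n=m$ \cite{Millson}. B\'enard, Dubois, Heusener and Porti \cite{BDHP} extended the argument to twists by unitary characters.

We ask how far from unitary a twist may be. Let $\|\gamma\|$ be the operator norm of $\gamma$ on $\C^2$. We say that a representation $\sigma$ of $\Gamma$ has \emph{order} $a\geq0$ if, for some constant $C$,
\[
\|\sigma(\gamma)\|\leq C\|\gamma\|^a\qquad\text{for all }\gamma\in\Gamma.
\]
We do not require $a$ to be minimal. Unitary representations have order $0$, and $\rho_n$ has order $n-1$. If $M$ is closed, every representation has some order. Let $\delta\leq2$ be the critical exponent of $\Gamma$. From now on $n>m\geq1$; the case $n<m$ follows by complex conjugation.

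\begin{theorem}\label{thm:main}
Let $\sigma$ be a representation of $\Gamma$ of order $a<n-m$. Assume that one of the following holds:
\begin{itemize}
\item[(i)] $a\leq n-m+2-2\delta$;
\item[(ii)] $\sigma$ is the tensor product of a unitary representation and a representation with virtually solvable image.
\end{itemize}
Then $E_{\rho_{n,m}\otimes\sigma}$ satisfies $(*)$.
\end{theorem}

The theorem of \cite{MP} is the case of (ii) with $m=1$ and $\sigma$ trivial. We do not assume that $\sigma$ is semisimple or self-dual. In finite volume $\delta=2$, and both bounds turn out to be sharp for each individual manifold.

\begin{theorem}\label{thm:sharp}
Let $M$ have finite volume.
\begin{itemize}
\item[(i)] For every $a>\max(n-m-2,0)$ there is an irreducible representation $\sigma$ of $\Gamma$ of order $a$ such that
\[
H^1(M;E_{\rho_{n,m}\otimes\sigma})\neq0,\qquad H^*(\partial\overline M;E_{\rho_{n,m}\otimes\sigma})=0.
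\]
\item[(ii)] If $a>n-m$, such a $\sigma$ exists with virtually abelian image.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:iff}
Let $M$ have finite volume. Then $E_{\rho_{n,m}\otimes\sigma}$ satisfies $(*)$ for every $\sigma$ of order $a$ if and only if
\[
a\leq\max(n-m-2,\,0).
\]
\end{corollary}

For instance, $\rho_3$ is the adjoint representation. So on every closed hyperbolic three manifold, Weil's vanishing theorem is destroyed by twists of arbitrarily small exponential growth.

The twisted Alexander polynomials of $\rho_n$ have no roots on the unit circle \cite{BDHP}. For closed $M$ the next result replaces the circle by an annulus. Given $\phi\in H^1(M;\mathbf Z)$, put $\|\phi\|=\sup_{\gamma\neq1}|\phi(\gamma)|/\ell(\gamma)$, where $\ell(\gamma)$ is the translation length.

\begin{corollary}\label{cor:alex}
Let $M$ be closed, $\phi\in H^1(M;\mathbf Z)$ and $t\in\C^*$. If
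\[
2\|\phi\|\,\bigl|\log|t|\bigr|<n-m,
\]
then $H^*(M;E_{\rho_{n,m}\otimes t^\phi})=0$. For every closed $M$, the statement becomes false on some finite cover of $M$ if $n-m$ is replaced by a larger constant.
\end{corollary}

Two points are not settled here: the borderline order $a=n-m$ for solvable twists, and the exact threshold for a given manifold of infinite volume.

Part (i) of Theorem~\ref{thm:main} is proved with potentials on the sphere at infinity, as in the work of Ahlfors and Bers \cite{Ahlfors,Bers}. When the inequality is strict, the mechanism is that of Dolzhenko's removability theorem \cite{Dol}. A related bound for twisted Laplacians on closed surfaces, coming from the convergence of Selberg zeta functions, is in \cite{NS}. In the case of equality we adapt Sullivan's argument against invariant line fields \cite{Sul81}. Part (ii) combines the Matsushima--Murakami formula with the method of Combes and Thomas \cite{CT}. For Theorem~\ref{thm:sharp} we bend a permutation representation, in the sense of \cite{JM}, along a nearly Fuchsian surface. The bending matrix differs from the identity by a matrix of rank one, chosen so that many terms of a Poincar\'e series have the same phase.

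Section~\ref{sec:reps} fixes notation for the representations. Section~\ref{sec:van} contains the vanishing theorem, and Section~\ref{sec:ends} derives Theorem~\ref{thm:main} from it. Theorem~\ref{thm:sharp} and the corollaries are proved in Section~\ref{sec:non}, using estimates on products of matrices that are collected in Appendix~\ref{app}.

\section{Finite dimensional representations and their order}\label{sec:reps}

We use the upper half space $\HH=\{(z,y):z\in\C,\ y>0\}$ with base point $o=(0,1)$. For $g\in\SL$ we have $\|g\|=\|g^{-1}\|=e^{d(o,go)/2}$. If $(c,d)$ is the second row of $g$, put $j(g,z)=cz+d$, so that $g'(z)=j(g,z)^{-2}$. The letter $C$ denotes a positive constant that may change from line to line.

Let $e_1,e_2$ be the standard basis of $\C^2$ and $e(z)=(ze_1+e_2)^{n-1}\in V_n$. Normalize the invariant bilinear form on $V_n$ by $\langle e(z),e(\zeta)\rangle=(z-\zeta)^{n-1}$. Setting $v(\zeta)=\langle v,e(\zeta)\rangle$ identifies $V_n$ with the polynomials of degree at most $n-1$, and
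\begin{equation}\label{eq:poly}
g\,e(z)=j(g,z)^{n-1}e(gz),\qquad (g^{-1}v)(z)=j(g,z)^{n-1}v(gz).
\end{equation}
The standard $\operatorname{SU}(2)$-invariant norm gives a norm $|v|_x=|g^{-1}v|$ for each point $x=go$, on $V_n$ and likewise on $\overline V_m$. On $V_n$ we have
\begin{equation}\label{eq:norm}
|v|_x\leq e^{\frac{n-1}2d(x,x')}|v|_{x'},\qquad
|e(\zeta)|_{(z,y)}=\Bigl(\frac{|z-\zeta|^2+y^2}{y}\Bigr)^{\frac{n-1}2},
\end{equation}
and $|v(\zeta)|\leq C|v|_x|e(\zeta)|_x$.

Orders add under tensor products. Having order $a$ is preserved by duals, by subquotients, by induction from a subgroup of finite index, and by conjugating $\Gamma$ in $\SL$.

\begin{lemma}\label{lem:inv}
If $W$ is a representation of $\Gamma$ of order $b<n-1$, then a nonelementary subgroup $\Gamma'\subset\Gamma$ fixes no nonzero vector of $V_n\otimes W$.
\end{lemma}

\begin{proof}
The group $\Gamma'$ is Zariski dense, so $V_n\cong V_n^*$ is an irreducible $\Gamma'$-module. A nonzero fixed vector would embed it in $W$. Then $\|\gamma\|^{n-1}\leq C\|\gamma\|^b$ on the unbounded group $\Gamma'$, which is absurd.
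\end{proof}

\section{The cohomology vanishing theorem}\label{sec:van}

This section proves the following statement. Cases (i) and (ii) occupy one subsection each.

\begin{theorem}\label{thm:van}
Under the hypotheses of Theorem~\ref{thm:main}, every closed compactly supported $1$-form on $M$ with values in $E_{\rho_{n,m}\otimes\sigma}$ is exact.
\end{theorem}

\subsection{Boundary values of primitives}

Assume (i). The representation $\tau=\overline\rho_m\otimes\sigma$, on a space $W$, has order $b=a+m-1$, where
\[
b<n-1,\qquad b\leq n+1-2\delta.
\]
Put $\varepsilon=(n-1-b)/2$. Then $\varepsilon>0$ and $\varepsilon+1-\delta\geq0$.

Lift the given form to an equivariant form $\alpha=df$, with $f\colon\HH\to V_n\otimes W$. Then $\gamma^{-1}f(\gamma x)-f(x)=c_\gamma$ is a constant. The support of $\alpha$ lies within a bounded distance of $\Gamma o$. Using $|\cdot|_x$ on $V_n$ and a fixed norm on $W$, we have $|\alpha|_x\leq Ce^{b\,d(o,x)/2}$.

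Define $F_y(z)=f(z,y)(z)\in W$. Then $\partial_yF_y(z)=\alpha(\partial_y)(z)$ and $\bar\partial F_y(z)=\alpha(\partial_{\bar z})(z)$. By \eqref{eq:norm}, for $z$ in a bounded set and $y\leq1$,
\begin{equation}\label{eq:Fy}
|\partial_yF_y(z)|+|\bar\partial F_y(z)|\leq Cy^{\varepsilon-1}.
\end{equation}
Thus $F_y$ converges locally uniformly to a continuous function $F\colon\C\to W$ as $y\to0$. Integrating $\alpha$ along a horizontal segment also gives $f(z,y)(\zeta)-F_y(\zeta)=O(y^\varepsilon)$ for $|z-\zeta|\leq y$. So $f(x)(\zeta)\to F(\zeta)$ as $x\to\zeta$ along any geodesic, and \eqref{eq:poly} yields
\begin{equation}\label{eq:pot}
\tau(\gamma)^{-1}j(\gamma,z)^{n-1}F(\gamma z)-F(z)=c_\gamma(z)\qquad(z,\gamma z\in\C).
\end{equation}
We shall show that $F$ is holomorphic.

Let $\Lambda$ be the limit set of $\Gamma$, and $\mu$ a Patterson--Sullivan measure written in the coordinate $z$ \cite{Sul79}. It is a Radon measure on $\C$ with support $\Lambda\cap\C$, and $\mu(\gamma A)=\int_A|\gamma'|^\delta d\mu$ whenever $A,\gamma A\subset\C$. We use Sullivan's shadow lemma in the following form. Suppose that $z$ stays bounded, $y$ is small, and $(z,y)$ stays within a bounded distance of $\Gamma o$. Then, for each sufficiently large fixed $r$, the disc $D(z,ry)$ satisfies
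\begin{equation}\label{eq:shadow}
C^{-1}y^\delta\leq\mu(D(z,ry))\leq Cy^\delta.
\end{equation}
A point $z$ is \emph{conical} if $(z,y_i)$ stays within a bounded distance of $\Gamma o$ for some sequence $y_i\to0$.

\begin{lemma}
As a distribution, $\bar\partial F=\varphi\mu$, where $\varphi\colon\C\to W$ is locally bounded and vanishes $\mu$-almost everywhere off the conical points. If $b<n+1-2\delta$, then $\varphi=0$.
\end{lemma}

\begin{proof}
Fix an open disc $Z$ and a large $r$. For small $y$ put
\[
\varphi_y(w)=\int_{Z\cap D(w,ry)}\frac{\bar\partial F_y(z)}{\mu(D(z,ry))}\,dA(z),
\]
where $dA$ is area and the integrand is zero when $(z,y)\notin\operatorname{supp}\alpha$. By \eqref{eq:Fy} and \eqref{eq:shadow}, the integral of the norm of the integrand is at most $Cy^{\varepsilon+1-\delta}\leq C$. Integrating this bound against $\mu$ shows that $\int_Z|\bar\partial F_y|\,dA\leq C$. For a test function $\psi$ supported in $Z$, Fubini's theorem therefore gives
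\[
\int\psi\varphi_y\,d\mu=\int\psi\,\bar\partial F_y\,dA+O(y).
\]
Hence $\bar\partial F=\varphi\mu$ on $Z$ for any weak-$*$ limit $\varphi$ of the $\varphi_y$ in $L^\infty(\mu)$. If $w$ is not conical, then $\varphi_y(w)=0$ for all small $y$. If $\varepsilon+1-\delta>0$, then $\varphi_y\to0$ uniformly. Since $Z$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}
We have $\varphi=0$ also when $b=n+1-2\delta$.
\end{lemma}

\begin{proof}
Here $\delta>1$, because $b<n-1$. Consider the cocycle
\[
J(g,z)=j(g,z)^{n+1}|j(g,z)|^{-2\delta}.
\]
Applying $\bar\partial$ to \eqref{eq:pot}, and using $j^{n-1}\overline{\gamma'}|\gamma'|^{\delta-2}=J$, we get
\begin{equation}\label{eq:phi}
J(\gamma,z)\varphi(\gamma z)=\tau(\gamma)\varphi(z)
\end{equation}
for $\mu$-almost every $z\neq\gamma^{-1}\infty$. Identify two functions if they agree $\mu$-almost everywhere outside a finite set. Then the coordinates of $\varphi$ span a finite dimensional space $\mathcal S$, which is invariant under the maps $\psi\mapsto J(\gamma,\cdot)\,\psi\circ\gamma$.

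Suppose that $\varphi\neq0$. By the Besicovitch differentiation theorem, some conical point $z_0$ is a Lebesgue point of $\varphi$ for $\mu$, with $\varphi(z_0)\neq0$. Choose $y_i\to0$ and $\gamma_i\in\Gamma$ with $\gamma_io$ at bounded distance from $(z_0,y_i)$. Write $\gamma_i=k_ig_i$, where $k_i(z)=z_0+y_iz$ and $j(k_i,z)=y_i^{-1/2}$. After passing to a subsequence, $g_i\to g$ in $\SL$.

Let $A\subset\C\setminus\{g^{-1}\infty\}$ be compact. For large $i$, $|\gamma_i'|$ is comparable to $y_i$ on $A$, and $\gamma_iA\subset D(z_0,ry_i)$ with $r$ fixed. By the upper bound in \eqref{eq:shadow},
\[
\int_A|\varphi\circ\gamma_i-\varphi(z_0)|\,d\mu\leq Cy_i^{-\delta}\int_{D(z_0,ry_i)}|\varphi-\varphi(z_0)|\,d\mu\longrightarrow0.
\]
So \eqref{eq:phi} gives, in $L^1(A,\mu)$,
\[
y_i^{b/2}\tau(\gamma_i)\varphi=J(g_i,\cdot)\,\varphi\circ\gamma_i\longrightarrow J(g,\cdot)\varphi(z_0).
\]
The matrices $y_i^{b/2}\tau(\gamma_i)$ are bounded, hence subconverge. It follows that $J(g,\cdot)\in\mathcal S$, and then $J(g\gamma,\cdot)\in\mathcal S$ for all $\gamma\in\Gamma$. Thus $\mathcal S$ contains
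\[
\psi_p(z)=(z-p)^{n+1}|z-p|^{-2\delta}
\]
for every finite point $p$ of the infinite orbit $\Gamma g^{-1}\infty$.

Some nontrivial finite combination of the $\psi_p$ therefore vanishes on $\Lambda$ minus a finite set. It is real analytic on the complement of a finite set, and $\Lambda$ has Hausdorff dimension at least $\delta>1$ by \cite{BJ}. The zero set of a nonzero real analytic function on a plane domain has dimension at most $1$. So the combination vanishes identically.

However, $\psi_p$ is smooth away from $p$ and is not smooth at $p$. Indeed, if it were smooth it would be a homogeneous polynomial of degree $b$ in $z-p$ and $\bar z-\bar p$, whereas its angular frequency is $n+1>b$. The $\psi_p$ are thus linearly independent, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:van} in case (i)]
By the two lemmas $F$ is entire. Equation \eqref{eq:pot}, for an element with $\gamma\infty\neq\infty$, shows that $F(z)=O(|z|^{n-1})$ at infinity. Hence $F$ is an element of $V_n\otimes W$, and \eqref{eq:pot} reads $\gamma^{-1}F-F=c_\gamma$. Then $f-F$ is an equivariant primitive of $\alpha$.
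\end{proof}

\subsection{Square integrable forms with weights}

Put $\nu=(n-m)/2$. In the next lemma $N$ is the quotient of $\HH$ by any discrete torsion-free subgroup of $\SL$. The bundle $E$ is the tensor product of $E_{\rho_{n,m}}$, with the norms $|\cdot|_x$, and a unitary flat bundle. Derivatives are taken in the sense of distributions.

\begin{lemma}\label{lem:L2}
Let $u\colon\HH\to\mathbf R$ be $c$-Lipschitz with $c<\nu$, and suppose that $du$ descends to $N$. Put $d_u=d+du\wedge{}$. Every $E$-valued $L^2$-form $\alpha$ with $d_u\alpha=0$ can be written $\alpha=d_u\beta$, with $\|\beta\|\leq\|\alpha\|/(\nu-c)$. If $u=0$, we may take $d^*\beta=0$.
\end{lemma}

\begin{proof}
The halves of the Pauli matrices form an orthonormal basis of $T_o\HH$. Let $A_1,A_2,A_3$ be the hermitian operators by which they act on $V_n\otimes\overline V_m$. Let $\epsilon_i,\iota_i$ be the corresponding exterior and interior products. The Matsushima--Murakami formula (\cite{MM}, \cite[\S2.1]{MP}) is local, so a unitary flat factor does not affect it. For smooth compactly supported $\beta$ it gives
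\[
\|d\beta\|^2+\|d^*\beta\|^2\geq(\mathsf H\beta,\beta),\qquad
\mathsf H=\sum_iA_i^2+\sum_{i,k}\epsilon_i\iota_k[A_i,A_k].
\]

We compute a lower bound for $\mathsf H$. We have $A_i=J_i-J_i'$, where $J$ and $J'$ are commuting spin operators of spins $\frac{n-1}2$ and $\frac{m-1}2$, normalized by $[J_1,J_2]=\mathbf iJ_3$ and its cyclic permutations. Put $L=J+J'$. The operators $S_3=-\mathbf i(\epsilon_1\iota_2-\epsilon_2\iota_1)$, and cyclically, satisfy the same relations. They have spin $1$ in degrees $1,2$ and spin $0$ in degrees $0,3$. Since $[A_1,A_2]=\mathbf iL_3$,
\[
\mathsf H=2J^2+2J'^2-L^2-S\cdot L.
\]
On the component where $L$ has spin $l$, we have $L^2=l(l+1)$. There the Clebsch--Gordan formula gives $S\cdot L=\frac12((S+L)^2-S^2-L^2)\leq l$. As $l\leq\frac{n+m}2-1$,
\[
\mathsf H\geq\frac{n^2-1}2+\frac{m^2-1}2-\Bigl(\frac{(n+m)^2}4-1\Bigr)=\nu^2.
\]

By completeness, $D=d+d^*$ is essentially self-adjoint \cite{Ch}. It is therefore invertible, with $\|D^{-1}\|\leq1/\nu$, and both $d\beta$ and $d^*\beta$ are in $L^2$ for $\beta$ in its domain. Note that $d_u=e^{-u}de^u$, and put $d_u'=e^{-u}d^*e^u=d^*-\iota_{\nabla u}$. Both operators have square zero. The difference $d_u+d_u'-D$ has pointwise norm $|du|\leq c$. So $d_u+d_u'$ is invertible, with inverse of norm at most $1/(\nu-c)$.

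Write $\alpha=d_u\beta+d_u'\beta$. The $L^2$-form $d_u'\beta=\alpha-d_u\beta$ is killed by both $d_u$ and $d_u'$. It thus lies in the domain of $D$ and in the kernel of $d_u+d_u'$, so it is zero. The component of $\beta$ of degree $\deg\alpha-1$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:van} in case (ii)]
Include the unitary factor in $E$. Let $\tau$ be the other factor, acting on $W$; it has order $a$. Pullback to a finite cover is injective in cohomology. By the Lie--Kolchin theorem we may therefore assume that $\tau$ preserves a complete flag $0=W_0\subset\dots\subset W_r=W$. Define
\[
|w|_x=\sup_{\gamma\in\Gamma}e^{-a\,d(x,\gamma o)/2}\,|\tau(\gamma)^{-1}w|.
\]
These norms are finite and equivariant, and $|w|_x\leq e^{a\,d(x,x')/2}|w|_{x'}$. The induced norm on the line $W_i/W_{i-1}$ is $e^{-u(x)}|\cdot|$, where $u$ is $a/2$-Lipschitz. Multiplication by $e^{-u}$ turns this line into a unitary one and $d$ into $d_u$. Since $a/2<\nu$, Lemma~\ref{lem:L2} shows that closed $L^2$-forms with values in $E\otimes(W_i/W_{i-1})$ have $L^2$ primitives.

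Choose a measurable equivariant family of linear sections $W_i/W_{i-1}\to W_i$, indexed by $x\in\HH$, of norm at most $2$ for $|\cdot|_x$. Convolve it with a smooth, compactly supported radial kernel of integral one. The result is a smooth equivariant family of sections $\varsigma$, with $\varsigma$ and $d\varsigma$ bounded.

Let $\alpha$ be a closed $L^2$ $1$-form with values in $E\otimes W_i$. Its image in $E\otimes(W_i/W_{i-1})$ is $d\beta$ with $\beta\in L^2$. Then $\alpha-d(\varsigma\beta)$ is a closed $L^2$-form with values in $E\otimes W_{i-1}$. By induction $\alpha=df$ for an $L^2$ section $f$, which is smooth if $\alpha$ is.
\end{proof}

\section{Cohomology of the ends}\label{sec:ends}

Since $\sigma$ need not be self-dual, the dimension count in $(*)$ does not follow from Poincar\'e duality alone. The bound on the order supplies what is missing.

\begin{lemma}\label{lem:ends}
Let $W$ have order $b<n-1$, and let $E$ be the flat bundle with fiber $V_n\otimes W$. Then $\dim H^0(F;E)=\dim H^2(F;E)$ for each component $F$ of $\partial\overline M$.
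\end{lemma}

\begin{proof}
By duality we must compare $H^0(F;E)$ with $H^0(F;E^*)$. If $F$ has genus at least $2$, the image of $\pi_1(F)$ in $\Gamma$ is nonelementary \cite[\S3.1]{MP}. Both spaces then vanish by Lemma~\ref{lem:inv}.

Otherwise $F$ is a torus. Up to conjugation its group consists of matrices $\epsilon(t)\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$, with $t$ in a lattice of $\C$ and $\epsilon(t)=\pm1$. Only the generalized eigenspace of $W$ for the character $\epsilon^{n-1}$ contributes to the invariants. On this eigenspace the action is $\epsilon(t)^{n-1}\exp(tX+\bar tY)$, with $X,Y$ commuting and nilpotent. The entries of the exponential are polynomials in $t,\bar t$ that are $O(|t|^b)$ on the lattice. They have degree less than $n-1$, so $X^{n-1}=0$.

On $V_n$ the action is $\epsilon(t)^{n-1}\exp(tZ)$, where $Z$ is a single nilpotent Jordan block. The invariants form the kernel of $Z\otimes1+1\otimes X$ on $V_n\otimes\ker Y$. In a Jordan basis, an element of this kernel is determined by one coordinate $w\in\ker Y$, subject only to $X^nw=0$. Hence $\dim H^0(F;E)=\dim\ker Y$. For $E^*$ the operator $Y$ is replaced by minus its transpose, whose kernel has the same dimension.
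\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $E=E_{\rho_{n,m}\otimes\sigma}$. The hypotheses also hold for $\sigma^*$, and $\rho_{n,m}$ is self-dual. By Theorem~\ref{thm:van} the map $H^1(\overline M,\partial\overline M)\to H^1(M)$ is zero with coefficients in $E$ and in $E^*$. By duality it is zero in degree $2$ as well. So restriction to the boundary is injective in degrees $1$ and $2$.

Lemmas~\ref{lem:inv} and \ref{lem:ends} apply, because $\overline\rho_m\otimes\sigma$ has order $a+m-1<n-1$. The first, with duality, shows that $H^0(M;E)$, $H^3(M;E)$ and $H^3(\overline M,\partial\overline M;E)$ vanish. In particular restriction is onto in degree $2$. Writing $h^i$ for dimensions, the equality $\chi(M)=\frac12\chi(\partial\overline M)$ and Lemma~\ref{lem:ends} give
\[
h^2(M)-h^1(M)=h^2(\partial\overline M)-\tfrac12h^1(\partial\overline M).
\]
Hence $h^1(M)=\frac12h^1(\partial\overline M)$.
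\end{proof}

\section{Bending and nonvanishing}\label{sec:non}

In this section $M$ has finite volume. We rely on two theorems.
\begin{itemize}
\item[--] For every $k>1$, $\Gamma$ has a subgroup that is $k$-quasiconformally conjugate to a cocompact Fuchsian group (Kahn--Markovic \cite{KM}, Kahn--Wright \cite{KW}).
\item[--] Every finitely generated $K\subset\Gamma$ is the intersection of a decreasing sequence of subgroups $K_i$ of finite index (Agol \cite{Agol}, Wise \cite{Wise}). Each compact subset of $K\backslash\HH$ then embeds in $K_i\backslash\HH$ for large $i$ (Scott \cite{Scott}).
\end{itemize}
We use the notation
\[
s=n-m+2\geq3,\qquad |A|_t=\sum_{\gamma\in A}\|\gamma\|^{-t}\quad(A\subset\Gamma).
\]
For $\|g\|>1$, let $g^\pm$ be the endpoint of the ray from $o$ through $g^{\pm1}o$. On the sphere we use the chordal distance $\dist([v],[w])=|\det(v,w)|$, for unit vectors $v,w\in\C^2$.

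\subsection{Choice of the surface}

Take a quasi-Fuchsian closed surface group $H\subset\Gamma$ as above, with $k<3/2$. A $k$-quasiconformal map is locally $1/k$-H\"older, so the limit set $\Lambda_H$ has dimension less than $3/2$. The same bound holds for the critical exponent of $H$ \cite{BJ}. Fix $s_0\in(2,3)$ with $|H|_{s_0}<\infty$.

Let $\Omega=\Omega^+\sqcup\Omega^-$ be the complement of $\Lambda_H$ in the sphere. Conjugate $\Gamma$ so that $0\in\Omega^+$ and $\infty\in\Omega^-$. The points $h^\pm$ accumulate only on $\Lambda_H$ as $h\to\infty$ in $H$, and $\Omega^+$ is bounded. Hence $|j(h,z)|$ is comparable to $\|h\|$ on compact subsets of $\Omega^+$. By residual finiteness we can discard finitely many nontrivial elements of $H$ by passing to a subgroup of finite index. We thus arrange that, for some $\eta\in(0,1)$,
\begin{gather}
\dist(h^\pm,\{0,\infty\})\geq2\eta,\qquad\|h\|\eta^2\geq16\qquad(h\in H\setminus\{1\}),\label{eq:H1}\\
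\sum_{h\neq1}|j(h,0)|^{-n-1}\|h\|^{m-1}<1.\label{eq:H2}
\end{gather}

Identify $H\backslash(\HH\cup\Omega)$ smoothly with $S\times[-1,1]$, so that $H\backslash\Omega^\pm=S\times\{\pm1\}$. Let $\tS\subset\HH$ be the preimage of $S=S\times\{0\}$. Let $X^\pm\supset\tS\cup\Omega^\pm$ be the preimages of the two closed halves. Choose $\Gamma_1\supset H$ of finite index in $\Gamma$ such that a closed collar of $S$ embeds in $M_1=\Gamma_1\backslash\HH$. The mutual distances of the surfaces $\gamma\tS$, $\gamma\in\Gamma_1/H$, have a positive lower bound.

Each boundary torus of $\overline M_1$ has nonzero image in $H_1(M_1;\mathbf Q)$, since the kernel of the map induced by inclusion is isotropic. So a generic unitary character $\chi$ of $\Gamma_1$ has infinite image on every cusp group. Fix one, taking $\chi=1$ if $M$ is closed. In the rest of the section $\Gamma_1$ acts on $U=\overline V_m$ by $\tau=\chi\overline\rho_m$, and $E$ is the flat bundle with fiber $V_n\otimes U$.

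\subsection{Forms with a jump}

Let $H\subset K\subset\Gamma_1$ be a subgroup and $N_K=K\backslash\HH$. If $g\in\Gamma_1$ and $gHg^{-1}\subset K$, the image $S_g$ of $g\tS$ in $N_K$ projects homeomorphically onto $S$. We identify $H^1(S_g;E)$ with $H^1(S;E)$.

A \emph{jump form} for $u\in H^1(S;E)$ is a continuous, closed, square integrable $E$-valued $1$-form on $N_K$ cut along $S_1$, whose classes $u^\pm$ on the two sides of $S_1$ satisfy $u^+-u^-=u$. Here closed means locally the differential of a $C^1$ section. Put $\G_{K,1}u=u^-$. For $g\notin K$ as above, let $\G_{K,g}u$ be the class of the jump form on $S_g$.

\begin{lemma}\label{lem:jump}
Jump forms exist, and $\G_{K,g}$ is a well defined endomorphism of $H^1(S;E)$. If subgroups $K_i$ decrease to $K$, then $\G_{K_i,g}\to\G_{K,g}$.
\end{lemma}

\begin{proof}
Pull back a smooth form $\hat u$ representing $u$ to the positive half of the collar of $S_1$. Let $\psi$ be a smooth function on this half collar, equal to $1$ near $S_1$ and to $0$ near the other end. Then $d\psi\wedge\hat u$ extends by zero to a smooth closed form on $N_K$. Lemma~\ref{lem:L2} gives $\xi$ with
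\[
d\xi=d\psi\wedge\hat u,\qquad d^*\xi=0,\qquad\|\xi\|\leq C,
\]
where $C$ does not depend on $K$. By ellipticity $\xi$ is smooth, and $\psi\hat u-\xi$ is a jump form.

The difference of two jump forms for $u$ has the same class on both sides of $S_1$. Subtract the differential of a section supported in the cut collar, so that near $S_1$ it becomes the pullback of a single form on $S$. We get a closed $L^2$-form on $N_K$, which is exact by Lemma~\ref{lem:L2}. So $\G_{K,g}$ is well defined, and it is clearly linear.

Finally, pull back to $N_K$ the forms $\xi_i$ obtained for $K_i$. On any compact set they eventually satisfy the three displayed conditions. By elliptic estimates, every subsequence has a further subsequence converging smoothly on compact sets. The limit satisfies the same conditions on $N_K$, and therefore computes $\G_{K,g}u$.
\end{proof}

\subsection{Poincar\'e series}

We compute $\G_{K,g}$ by means of Eichler periods. For a $V_n\otimes U$-valued form $\alpha$ and $\gamma\in\Gamma_1$, put $\alpha|\gamma=\gamma^{-1}\cdot\gamma^*\alpha$. For a $U$-valued holomorphic function $q$, put $\omega_q=e(z)\otimes q(z)\,dz$. By \eqref{eq:poly}, $\omega_q|\gamma=\omega_{q|\gamma}$, where
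\[
(q|\gamma)(z)=j(\gamma,z)^{-n-1}\tau(\gamma)^{-1}q(\gamma z).
\]
Let $Q^\pm$ be the space of those $q$ for which $\omega_q$ is holomorphic and $H$-invariant on all of $\Omega^\pm$. It consists of the holomorphic sections of a vector bundle over a compact Riemann surface, so it has finite dimension. Fix a norm on $Q=Q^+\oplus Q^-$. The forms $\omega_{q^\pm}$ define classes $[q^\pm]\in H^1(S;E)$, and we set
\[
\Psi\colon Q\to H^1(S;E),\qquad\Psi(q^+,q^-)=[q^+]-[q^-].
\]
Let $\alpha_q$ be the form that on $X^\pm$ is the pullback of $\omega_{q^\pm}$ under the product retraction $r\colon X^\pm\to\Omega^\pm$.

\begin{lemma}\label{lem:series}
If $|K|_{s_0}<\infty$, then $\sum_{w\in H\backslash K}\alpha_q|w$ is a jump form for $\Psi q$ on $N_K$. Moreover, $\Psi$ is injective.
\end{lemma}

\begin{proof}
Write $|\alpha|_{x,x'}$ for the norm of $\alpha$ at $x$, computed with $|\cdot|_x$ on $V_n$ and $|\cdot|_{x'}$ on $U$. For $x=(z,y)$ near a finite point of $\Omega$, both $|r(x)-z|$ and the hyperbolic norm of $dr$ are $O(y)$. By \eqref{eq:norm}, $|\alpha_q|_{x,o}\leq C\|q\|y^{(n+1)/2}$ there. Since $H$ acts cocompactly on $\HH\cup\Omega$, equivariance gives, for all $w\in\Gamma_1$,
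\begin{equation}\label{eq:decay}
\bigl|(\alpha_q|w)\bigr|_{x,x'}\leq C\|q\|\sum_{\gamma\in Hw}e^{-\frac{n+1}2d(x,\gamma^{-1}o)+\frac{m-1}2d(x',\gamma^{-1}o)}.
\end{equation}

Take $x'=x$. The series converges locally uniformly, and its norm is at most a constant times $\Phi(x)=\sum_{\gamma\in K}e^{-s\,d(x,\gamma o)/2}$. If $x$ is at distance $t$ from the segment $[o,\gamma o]$, then $d(x,o)+d(x,\gamma o)\geq d(o,\gamma o)+2t-C$. The $t$-neighborhood of the segment has volume at most $C(1+\log\|\gamma\|)e^{2t}$. As $s>s_0>2$,
\[
\int_{N_K}\Phi^2=\sum_{\gamma\in K}\int_{\HH}e^{-\frac s2(d(x,o)+d(x,\gamma o))}dx\leq C\sum_{\gamma\in K}\frac{1+\log\|\gamma\|}{\|\gamma\|^s}<\infty.
\]
Only the term $w=1$ jumps across $\tS$. This proves the first assertion.

Suppose that $\Psi q=0$. On $N_H$, both $\alpha_q$ and $0$ are jump forms for $0$. Lemma~\ref{lem:jump} gives $[q^-]=0$, and then $[q^+]=0$. So $\omega_{q^+}=df$ on $\Omega^+$, with $f$ holomorphic and equivariant. The function $F(z)=f(z)(z)$ satisfies
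\[
F(hz)=j(h,z)^{1-n}\tau(h)F(z)=O(\|h\|^{m-n})
\]
for $z$ in a compact fundamental set. It thus tends to zero at the boundary of $\Omega^+$, and $F=0$ by the maximum principle. Since $f'(z)(\zeta)=(z-\zeta)^{n-1}q^+(z)$, induction gives $F^{(i)}(z)=\partial_\zeta^if(z)(\zeta)|_{\zeta=z}$ for $i\leq n-1$. Hence $f=0$ and $q^+=0$. The same argument in the coordinate $-1/z$ gives $q^-=0$.
\end{proof}

Let $\W\subset\Gamma_1\setminus H$ be a union of double cosets of $H$, with $|\W|_s<\infty$. It is the disjoint union of the sets $\W^\pm=\{w\in\W:w^{-1}\tS\subset X^\mp\}$, which are also unions of double cosets. Define
\[
(T_\W q)^\pm=\sum_{w\in H\backslash\W^\pm}q|w\qquad\text{on }\Omega^\pm.
\]
Let $\Pi$ be the projection of $Q$ onto $Q^-$, and put $I(q^+,q^-)=(q^+,-q^-)$.

\begin{proposition}\label{prop:T}
The map $T_\W$ is an endomorphism of $Q$, with $\|T_\W\|\leq C|\W|_s$ and $C$ independent of $\W$. If $|K|_{s_0}<\infty$, then
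\[
\G_{K,1}\Psi=\Psi I(\Pi+T_{K\setminus H}),\qquad\G_{K,g}\Psi=\Psi IT_{Kg},
\]
where $g\notin K$ and $gHg^{-1}\subset K$.
\end{proposition}

\begin{proof}
For $w\in\W^+$, the form $\alpha_q|w$ is smooth and closed on $X^+$, and it restricts to $\omega_{q|w}$ on $\Omega^+$. The points $\gamma^{-1}o$, $\gamma\in\W^+$, lie within distance $d(o,\tS)$ of $X^-\cap\HH$. Let $A$ be a compact subset of $X^+$, possibly meeting $\Omega^+$. Then for $x\in A\cap\HH$,
\[
d(x,\gamma^{-1}o)\geq d(x,o)+d(o,\gamma^{-1}o)-C_A.
\]
Taking $x'=o$ in \eqref{eq:decay}, we get
\[
\sum_{w\in H\backslash\W^+}\bigl|(\alpha_q|w)\bigr|_{x,o}\leq C_A\|q\|\,|\W|_s\,e^{-\frac{n+1}2d(x,o)}.
\]
Passing to the Euclidean metric of the ball model and a fixed norm on $V_n$ costs a factor of at most $Ce^{d(x,o)}e^{\frac{n-1}2d(x,o)}$. So the series converges locally uniformly on $X^+$, including along $\Omega^+$, with bound $C_A\|q\|\,|\W|_s$.

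Its sum is a closed form on $H\backslash X^+=S\times[0,1]$, and thus has the same class on both ends. Its class on $S$ is therefore $[(T_\W q)^+]$. The same reasoning applies to $\W^-$. This proves the norm bound, and shows that $\sum_{w\in H\backslash\W}\alpha_q|w$ has class $\Psi IT_\W q$ on $S$.

Now let $\alpha$ be the jump form of Lemma~\ref{lem:series}. Its class on $S_g$ is the class of $\alpha|g=\sum_{w\in H\backslash Kg}\alpha_q|w$ on $S$. On the negative side of $S_1$, the term $w=1$ contributes $[q^-]=\Psi I\Pi q$, and the other terms correspond to $\W=K\setminus H$.
\end{proof}

Let $\pi=\operatorname{Sym}^{m-1}\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$, an orthogonal projection of rank one on $U$. Regarding $\pi q^+(0)$ as a constant function on $\Omega^+$, define
\[
P\colon Q\to Q^+,\qquad Pq=\sum_{h\in H}\bigl(\pi q^+(0)\bigr)\big|h.
\]
This operator has rank at most one. Its trace is $\kappa=\sum_hj(h,0)^{-n-1}\operatorname{tr}(\pi\tau(h)^{-1})$, which is nonzero by \eqref{eq:H2}. So $\kappa$ is a nonzero eigenvalue of $P$. For $g\in\Gamma_1$ with lower right entry $d\neq0$, put $c(g)=\chi(g)^{-1}d^{-n-1}\bar d^{\,m-1}$.

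\begin{lemma}\label{lem:P}
If $\|g\|\to\infty$, $g^+\to0$ and $g^-\to\infty$, then $|c(g)|\,\|g\|^s\to1$ and $c(g)^{-1}T_{HgH}\to P$. Moreover, $T_{Hg^{-1}H}$ eventually takes values in $Q^-$.
\end{lemma}

\begin{proof}
We have $g/d\to\left(\begin{smallmatrix}0&0\\0&1\end{smallmatrix}\right)$ and $g^{-1}/d\to\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$. Eventually $g^{-1}\tS\subset X^-$ and $g\tS\subset X^+$. Thus $T_{HgH}$ takes values in $Q^+$ and $T_{Hg^{-1}H}$ in $Q^-$; both are defined by \eqref{eq:double} below. Also $g\to0$ uniformly on the closure of $\Omega^+$. So eventually $g\Lambda_H\cap\Lambda_H=\emptyset$, whence $H\cap g^{-1}Hg=\{1\}$ and $T_{HgH}q=\sum_h(q|g)|h$. Finally, $c(g)^{-1}q|g\to\pi q^+(0)$ uniformly on $\Omega^+$.
\end{proof}

\subsection{Bending a permutation representation}

Let $K\supset H$ have finite index in $\Gamma_1$. Consider elements $g_1,\dots,g_p\in\Gamma_1$ and numbers $b_1,\dots,b_p\in\C$ of one of two types:
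\begin{itemize}
\item[(a)] the cosets $K,Kg_1,\dots,Kg_p$ are distinct and $g_iHg_i^{-1}\subset K$; put $b=\max|b_i|$;
\item[(b)] $p=1$, $g_1=1$ and $b=|b_1|\geq2$.
\end{itemize}

\begin{proposition}\label{prop:bend}
Suppose that $\sum b_i\G_{K,g_i}$ has the eigenvalue $1$, and that every element of $\bigcup_iKg_i\setminus H$ has norm at least $R$. If $R$ is large enough, $\Gamma_1$ has a representation $\sigma_1$ with $H^1(M_1;E\otimes E_{\sigma_1})\neq0$, of order
\[
\frac{2\log(1+C\ell b)}{\ell},\qquad\ell=2\log R-C.
\]
The constants depend only on $S\subset M_1$ and $o$. Every cusp group has finite image under $\sigma_1$. For type (b), $\sigma_1$ is induced from a character $t^\phi$ of $K$, with $\phi\in H^1(N_K;\mathbf Z)$.
\end{proposition}

\begin{proof}
Let $\mathcal F$ be the flat bundle over $M_1$ whose fibers are the functions on the fibers of $N_K\to M_1$, with the $\ell^1$ norm. Over $S$, let $v$ be the indicator function of the sheet $S_1$, and $v_i^*$ the evaluation on the sheet $S_{g_i}$. Then
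\[
B=1+v\otimes\sum b_iv_i^*
\]
is a flat automorphism of $\mathcal F|_S$. Its inverse is $2-B$ for type (a), and $1-(B-1)/(1+b_1)$ for type (b). In both cases $\|B^{\pm1}-1\|\leq b$. Cut $\mathcal F$ along $S$ and reglue it by the rule $f^+=Bf^-$. Let $\sigma_1$ be the holonomy of the new bundle. Nothing changes far out in the cusps. For type (b), the new bundle is the direct image of the trivial line bundle on $N_K$ reglued along $S_1$ by $t=1+b_1$. This gives the last two assertions.

Let $u\neq0$ be fixed by $\sum b_i\G_{K,g_i}$. A jump form for $u$ defines a class $\omega\in H^1(M_1\setminus S;E\otimes\mathcal F)$. Its values $\omega^\pm$ on the two sides of $S$ satisfy
\[
\omega^+-\omega^-=u\otimes v=\Bigl(\sum b_i\G_{K,g_i}u\Bigr)\otimes v=(B-1)\omega^-.
\]
So $\omega\neq0$ and $\omega^+=B\omega^-$. By Mayer--Vietoris, $\omega$ is the restriction of a class in $H^1(M_1;E\otimes E_{\sigma_1})$, which is then nonzero.

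It remains to bound $\sigma_1$. Fix a point $x_0$ off the lifts of $S$. Let $\gamma_1\tS,\dots,\gamma_r\tS$ be the lifts separating $x_0$ from $\gamma x_0$, in order. Let $t_1<\dots<t_r$ be the times at which the geodesic from $x_0$ to $\gamma x_0$ first meets them. Their differences have a uniform positive lower bound. Over $\HH$ the bundle $\mathcal F$ is trivial, with basis $K\backslash\Gamma_1$. Up to a permutation matrix, the holonomy along this geodesic is the ordered product of the matrices $1+A_k$, where $A_k$ is the lift of $B^{\pm1}-1$ to $\gamma_k\tS$.

Over $\gamma_k\tS$, the basis element $Kw$ lies on $S_g$ exactly when $w\gamma_k\in KgH=Kg$. So if $k\neq l$ and $A_kA_l\neq0$, then $\gamma_l^{-1}\gamma_k\in Kg_i\setminus H$ for some $i$. This set is a union of double cosets of $H$, and $H$ acts cocompactly on $\tS$. Therefore
\[
|t_k-t_l|\geq d(\gamma_k\tS,\gamma_l\tS)\geq2\log R-C=\ell.
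\]
Expand the product, and divide the geodesic into half-open intervals of length $\ell\geq1$. Each interval contains at most $C\ell$ of the times $t_k$, and a nonzero monomial uses at most one of them. The norm of the product is thus at most
\[
(1+C\ell b)^{1+d(x_0,\gamma x_0)/\ell}.
\]
Since $d(x_0,\gamma x_0)\leq2\log\|\gamma\|+C$, this is the stated order.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

The following proposition is proved in the appendix. From here on, $H$ and $\Gamma_1$ are fixed, and all asymptotic statements are uniform in the index $i$.

\begin{proposition}\label{prop:families}
For each of the two cases below there is a sequence $R\to\infty$, and for each $R$ there are $g_1,\dots,g_p\in\Gamma_1$, with
\[
R\leq\|g_i\|\leq2R,\qquad g_i^+\to0,\qquad g_i^-\to\infty,
\]
such that the following holds for $t\in\{s_0,s\}$. The $2p$ double cosets $Hg_i^{\pm1}H$ are distinct, $|Hg_i^{\pm1}H|_t=O(R^{-t})$, and:
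\begin{itemize}
\item[(i)] $p=R^{4+o(1)}$. If $K$ is generated by $H$ and the groups $g_iHg_i^{-1}$, the cosets $Kg_i$ are distinct, their elements have norm at least $R$, and
\[
|Kg_i\setminus Hg_iH|_t=o(R^{-t}).
\]
\item[(ii)] $p=R^{2+o(1)}$, and the numbers $c(g_i)$ lie in one quadrant. If $K$ is generated by $H$ and the $g_i$, the elements of $K\setminus H$ have norm at least $R$, and
\[
\Bigl|K\setminus\Bigl(H\cup\bigcup_iHg_i^{\pm1}H\Bigr)\Bigr|_t=o(pR^{-t}).
\]
\end{itemize}
\end{proposition}

In both cases $K$ is finitely generated, and $|K|_{s_0}<\infty$ for large $R$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For (i), take the first family and put $\theta_i=1/(p\,c(g_i))$. Then $|\theta_i|=R^{s-4+o(1)}$. By Proposition~\ref{prop:T} and Lemma~\ref{lem:P},
\[
\sum_i\theta_iIT_{Kg_i}=\frac1p\sum_ic(g_i)^{-1}IT_{Hg_iH}+o(1)\longrightarrow P.
\]
As $\Psi$ is injective, $\sum\theta_i\G_{K,g_i}$ has an eigenvalue tending to $\kappa$.

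For each large $R$, choose $K'\supset K$ far along a sequence of finite index subgroups of $\Gamma_1$ decreasing to $K$. By Lemma~\ref{lem:jump}, $\sum\theta_i\G_{K',g_i}$ has an eigenvalue $\lambda$ with $|\lambda|\geq|\kappa|/2$. The cosets $K'g_i$ remain distinct. They also avoid the finitely many elements of norm less than $R$, among them the identity. Apply Proposition~\ref{prop:bend} to $K'$ with $b_i=\theta_i/\lambda$. The resulting $\sigma_1$ has order
\[
\max(s-4,0)+o(1)=\max(n-m-2,0)+o(1).
\]

For (ii), take the second family and put $c=\sum c(g_i)$. By the quadrant condition $|c|$ is comparable to $pR^{-s}=R^{2-s+o(1)}$, which tends to $0$. For $T=T_{K\setminus H}$, Proposition~\ref{prop:T} and Lemma~\ref{lem:P} give
\[
(1-\Pi)T=cP+o(|c|),\qquad\Pi T=O(|c|).
\]
Dividing the rows that correspond to $Q^+$ by $c$, we obtain
\[
c^{-\dim Q^+}\det\bigl(I(\Pi+T)-cz\bigr)\longrightarrow(-1)^{\dim Q^-}\det(P|_{Q^+}-z),
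\]
locally uniformly in $z\in\C$. By Hurwitz's theorem $I(\Pi+T)$, and hence $\G_{K,1}$, has an eigenvalue $c(\kappa+o(1))$. As before, choose $K'\supset K$ of finite index such that $\G_{K',1}$ has an eigenvalue $\lambda=c(\kappa+o(1))$ and $K'\setminus H$ has no element of norm less than $R$. Proposition~\ref{prop:bend}, of type (b) with $b_1=1/\lambda$, gives a representation $\sigma_1$ of order $s-2+o(1)=n-m+o(1)$, induced from a character.

In either case take $R$ so large that $\sigma_1$ has order $a$, and induce $\chi\otimes\sigma_1$ from $\Gamma_1$ to $\Gamma$. The result $\sigma$ has order $a$, and $H^1(M;E_{\rho_{n,m}\otimes\sigma})\neq0$ by Shapiro's lemma. In case (ii) it is induced from a character, so its image is virtually abelian.

Consider a character that occurs in the restriction of $\sigma$ to a cusp group. On a subgroup of finite index it agrees with a conjugate of $\chi$, so it has infinite image. The eigenvalues of $\rho_{n,m}$ on a cusp group are $\pm1$. Hence the trivial character does not occur in $\rho_{n,m}\otimes\sigma$ on any cusp group, and the boundary cohomology vanishes. The same holds for every composition factor of $\sigma$. By the long exact sequence in the coefficients, one of these factors still has nonzero $H^1$, and it is the required representation.
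\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
If $a\leq n-m-2$, use Theorem~\ref{thm:main}(i). If $a=0$, then $\sigma$ has bounded image and preserves a hermitian product, so Theorem~\ref{thm:main}(ii) applies. The converse is Theorem~\ref{thm:sharp}(i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:alex}]
We have $\ell(\gamma)\leq2\log\|\gamma\|$ and $\frac2k\log\|\gamma^k\|\to\ell(\gamma)$. So $t^\phi$ has order $a$ exactly when $2\|\phi\|\,|\log|t||\leq a$. The vanishing follows from Theorem~\ref{thm:main}(ii), Lemma~\ref{lem:inv} and duality.

Given $a>n-m$, the proof of Theorem~\ref{thm:sharp}(ii), with $\chi=1$, produces $\sigma_1$ of order $a$ induced from a character $t^\phi$ of $K'$. This character is a summand of $\sigma_1|_{K'}$, so it has order $a$. By Shapiro's lemma $H^1(N_{K'};E_{\rho_{n,m}\otimes t^\phi})\neq0$.
\end{proof}

\appendix
\section{Some estimates on products of matrices}\label{app}

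We begin with an elementary form of the avalanche principle of \cite{GS}.

\begin{lemma}\label{lem:prod}
Let $x_1,\dots,x_l\in\SL$ have norm greater than $1$. Put $d_k=\dist(x_k^-,x_{k+1}^+)$ for $k<l$, and $d_l=1$. If $\|x_k\|^2d_{k-1}d_k\geq4$ for $2\leq k\leq l$, then
\[
\|x_1\cdots x_l\|\geq\prod_{k\leq l}\|x_k\|\prod_{k<l}\frac{d_k}2.
\]
\end{lemma}

\begin{proof}
The singular value decomposition gives
\[
|xv|\geq\|x\|\dist([v],x^-)|v|,\qquad\dist([xv],x^+)\leq\frac{\|x\|^{-2}}{\dist([v],x^-)}.
\]
Take $v$ with $\dist([v],x_l^-)=1$. The second inequality and descending induction show that $\dist([x_{k+1}\cdots x_lv],x_k^-)\geq d_k/2$. Now apply the first inequality to each factor.
\end{proof}

Suppose that $g^+$ and $g^-$ lie within $\eta$ of $\{0,\infty\}$ and that $\|g\|$ is large. By \eqref{eq:H1}, a junction between $g^{\pm1}$ and a letter $h\in H\setminus\{1\}$ has $d_k\geq\eta$. The hypothesis of the lemma then holds at $h$. This letter and its adjacent junctions together contribute a factor of at least $\|h\|\eta^2/4\geq4$. In particular
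\begin{equation}\label{eq:double}
|HgH|_t\leq C\|g\|^{-t}\quad(t\in\{s_0,s\}),\qquad\|hgh'\|\geq4\|g\|\ \text{ unless }h=h'=1.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:families}]
\emph{Choice of the elements.} Let $O,O'$ be neighborhoods of $0,\infty$, and let $\mathcal A$ be the set of $g\in\Gamma_1$ with $g^+\in O$ and $g^-\in O'$. For fixed $f,f'$ and large $\|g\|$, the points $(fgf')^+$ and $(fgf')^-$ are uniformly close to $fg^+$ and $f'^{-1}g^-$. The lattice $\Gamma_1$ acts minimally on the sphere. By compactness there is a finite subset of $\Gamma_1$ such that every $g\in\Gamma_1$ of large norm satisfies $fgf'\in\mathcal A$ for some $f,f'$ in it. As $\Gamma_1$ has critical exponent $2$, it follows that $|\mathcal A|_t=\infty$ for all $t<4$. Decompose dyadically and shrink $O,O'$. We obtain a sequence $R\to\infty$ and at least $R^{4-o(1)}$ elements with $R\leq\|g\|\leq2R$, $g^+\to0$ and $g^-\to\infty$.

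Small balls of a fixed radius about the points of $\Gamma_1o$ are disjoint. Comparing volumes, at most $CR^4r^2$ of our elements have $g^+$ in a given disc of radius $r\geq R^{-2}$. The same holds for $g^-$. Put $L=\log R$.

In case (i), take a maximal subfamily whose points $g_i^+$ are $L/R^2$-separated. Each element excludes at most $CL^2$ others, so $R^{4-o(1)}\leq p\leq CR^4$.

In case (ii), take a maximal subfamily in which both the $g_i^+$ and the $g_i^-$ are $L/R$-separated. Each element excludes at most $CR^2L^2$ others. Then keep at least a quarter of it, with the $c(g_i)$ in one quadrant. This gives $R^{2-o(1)}\leq p\leq CR^2$.

The assertions about $Hg_i^{\pm1}H$ follow from \eqref{eq:double}. For the remaining ones we use that, for $t>2$ and $r$-separated points $z_i$ on the sphere,
\begin{equation}\label{eq:sep}
\sum_{k\neq i}\dist(z_k,z_i)^{-t}\leq Cr^{-t}.
\end{equation}

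\emph{Case (i).} Write an element of $Kg_i$ as
\[
h_0\,g_{i_1}\,(h_1g_{i_1}^{-1}h_1'g_{i_2})\cdots(h_{l-1}g_{i_{l-1}}^{-1}h_{l-1}'g_{i_l})\,h_l,\qquad i_l=i,
\]
with $h_k,h_k'\in H$ and $l$ minimal. For $1\leq k<l$, minimality forces $h_k\neq1$, and also $h_k'\neq1$ or $i_k\neq i_{k+1}$. Omit the trivial letters. Every junction has distance at least $\eta$, except those of the form $g_{i_k}^{-1}g_{i_{k+1}}$. These have distance $\dist(g_{i_k}^+,g_{i_{k+1}}^+)\geq L/R^2$. Each letter meets at most one such junction, so Lemma~\ref{lem:prod} applies for large $R$, when $L\eta\geq4$.

Raise the resulting bound to the power $-t$. For fixed $i_{k+1}$, sum the factor of the $k$-th bracket over $h_k,h_k'$ and $i_k$. By \eqref{eq:sep} the sum is at most
\[
\varepsilon=C(pR^{-2t}+L^{-t}),
\]
which tends to $0$ because $t>2$. The letters $h_0,g_{i_1},h_l$ contribute at most $CR^{-t}$. So the words with $l\geq2$ contribute at most $CR^{-t}\sum_{k\geq1}\varepsilon^k=o(R^{-t})$, as claimed.

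In particular, for large $R$ all elements of $Kg_i\setminus Hg_iH$ have norm greater than $2R$. By \eqref{eq:double}, $g_i$ is then the only element of $Kg_i$ of norm at most $2R$. Hence the cosets are distinct, and their elements have norm at least $R$.

\emph{Case (ii).} Write an element of $K\setminus H$ as a reduced word in the letters $g_i^{\pm1}$ and $h\in H\setminus\{1\}$. Every junction has distance at least $\eta$, except those of the form $g_i^{-1}g_k$ or $g_ig_k^{-1}$ with $i\neq k$. These have distances $\dist(g_i^+,g_k^+)$ and $\dist(g_i^-,g_k^-)$, both at least $L/R$. So Lemma~\ref{lem:prod} applies for large $R$.

Assign each junction between two letters $g_i^{\pm1}$ to the letter on its right. The first such letter of the word contributes a factor of at least $R$, and every other letter a factor of at least $1$. Thus the word has norm at least $R$.

Finally, raise the bound to the power $-t$. Given one letter $g_i^{\pm1}$, sum over the next letter of this kind and the possible letter of $H$ between them. By \eqref{eq:sep} the sum is at most $\varepsilon=C(pR^{-t}+L^{-t})$, which tends to $0$. The words with at least two letters $g_i^{\pm1}$ therefore contribute at most $CpR^{-t}\sum_{k\geq1}\varepsilon^k=o(pR^{-t})$.
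\end{proof}

\begin{thebibliography}{99}
\bibitem{Agol} I.~Agol. The virtual Haken conjecture. With an appendix by I.~Agol, D.~Groves and J.~Manning. \emph{Doc. Math.} 18 (2013).
\bibitem{Ahlfors} L.~V. Ahlfors. The structure of a finitely generated Kleinian group. \emph{Acta Math.} 122 (1969).
\bibitem{BDHP} L.~B\'enard, J.~Dubois, M.~Heusener and J.~Porti. Asymptotics of twisted Alexander polynomials and hyperbolic volume. arXiv:1912.12946.
\bibitem{Bers} L.~Bers. Eichler integrals with singularities. \emph{Acta Math.} 127 (1971).
\bibitem{BJ} C.~J. Bishop and P.~W. Jones. Hausdorff dimension and Kleinian groups. \emph{Acta Math.} 179 (1997).
\bibitem{Ch} P.~R. Chernoff. Essential self-adjointness of powers of generators of hyperbolic equations. \emph{J. Funct. Anal.} 12 (1973).
\bibitem{CT} J.~M. Combes and L.~Thomas. Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators. \emph{Comm. Math. Phys.} 34 (1973).
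\bibitem{Dol} E.~P. Dolzhenko. On the removal of singularities of analytic functions. \emph{Uspekhi Mat. Nauk} 18 (1963).
\bibitem{GS} M.~Goldstein and W.~Schlag. H\"older continuity of the integrated density of states for quasi-periodic Schr\"odinger equations and averages of shifts of subharmonic functions. \emph{Ann. of Math.} 154 (2001).
\bibitem{JM} D.~Johnson and J.~J. Millson. Deformation spaces associated to compact hyperbolic manifolds. In \emph{Discrete groups in geometry and analysis}, Progr. Math. 67, 1987.
\bibitem{KM} J.~Kahn and V.~Markovic. Immersing almost geodesic surfaces in a closed hyperbolic three manifold. \emph{Ann. of Math.} 175 (2012).
\bibitem{KW} J.~Kahn and A.~Wright. Nearly Fuchsian surface subgroups of finite covolume Kleinian groups. \emph{Duke Math. J.} 170 (2021).
\bibitem{MM} Y.~Matsushima and S.~Murakami. On vector bundle valued harmonic forms and automorphic forms on symmetric Riemannian manifolds. \emph{Ann. of Math.} 78 (1963).
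\bibitem{MP} P.~Menal-Ferrer and J.~Porti. Twisted cohomology for hyperbolic three manifolds. \emph{Osaka J. Math.} 49 (2012), 741--769. arXiv:1001.2242.
\bibitem{Millson} J.~J. Millson. A remark on Raghunathan's vanishing theorem. \emph{Topology} 24 (1985).
\bibitem{NS} F.~Naud and P.~Spilioti. On the spectrum of twisted Laplacians and the Teichm\"uller representation. arXiv:2205.09540.
\bibitem{Porti} J.~Porti. Local and infinitesimal rigidity of representations of hyperbolic three manifolds. \emph{RIMS K\^oky\^uroku} 1836 (2013).
\bibitem{Rag} M.~S. Raghunathan. On the first cohomology of discrete subgroups of semisimple Lie groups. \emph{Amer. J. Math.} 87 (1965).
\bibitem{Scott} P.~Scott. Subgroups of surface groups are almost geometric. \emph{J. London Math. Soc.} 17 (1978).
\bibitem{Sul79} D.~Sullivan. The density at infinity of a discrete group of hyperbolic motions. \emph{Publ. Math. IH\'ES} 50 (1979).
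\bibitem{Sul81} D.~Sullivan. On the ergodic theory at infinity of an arbitrary discrete group of hyperbolic motions. In \emph{Riemann surfaces and related topics}, Ann. of Math. Stud. 97, 1981.
\bibitem{Wise} D.~T. Wise. \emph{The structure of groups with a quasiconvex hierarchy}. Ann. of Math. Stud. 209, 2021.
\end{thebibliography}

\end{document}
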